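\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\def\aut#1{\operatorname{Aut}(#1)}
\def\sym#1{\operatorname{Sym}(#1)}
\def\wid{\operatorname{wid}}
\def\inv{^{-1}}
\def\str#1{\langle#1\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\f{\varphi}
\def\vk{\varkappa}
\def\cN{{\mathcal N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
An automorphism $\alpha$ of a free group $F$ with a basis $X$ is
\emph{bounded} if the words $\alpha^{\pm1}(x)$, $x\in X$, have
lengths at most some number $n$. Solitar's conjecture, which goes back
to 1973, says that bounded automorphisms of a free group of countably
infinite rank are products of simultaneous elementary Nielsen
transformations. We prove the conjecture in every rank and show that
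$O(n^8)$ factors suffice, whatever the rank. For infinite $X$ a bound
of the same order then holds for every generating set of the group of
bounded automorphisms. We also show that, for infinite $X$, the full
group $\operatorname{Aut}(F)$ is a product of three conjugates of
$\operatorname{Sym}(X)$, which answers a question of Bogopolski and
Singhof, and that the variety of all groups is not a BMN-variety in the
sense of Tolstykh.
\end{abstract}

\title[Bounded automorphisms of free groups]{Bounded automorphisms of
free groups are products of simultaneous Nielsen transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that a group $G$ is generated by a set $\Sigma$. We write
$|g|_\Sigma$ for the least number of factors from
$\Sigma\cup\Sigma\inv$ needed to express $g\in G$. The \emph{width}
$\wid(A,\Sigma)$ of a subset $A$ of $G$ is the supremum of $|g|_\Sigma$
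over $g\in A$.

Bergman \cite{Berg} discovered that an infinite symmetric group has
finite width relative to each of its generating sets, and Tolstykh
\cite{To1} extended this to infinite-dimensional general linear groups.
Both proofs start from a good supply of generators, due to
Macpherson--Neumann \cite{MN} and to Macpherson \cite{MacPh}
respectively, and \cite{To1} ends with a proposal to treat free algebras
of other varieties in the same way. For free groups of infinite rank,
however, generators have been the difficult part. The automorphism
group in countable rank does have Bergman's property \cite{To2}, but the
proof uses generic automorphisms and gives no counterpart of Nielsen's
theorem on generators in finite rank.

There is a classical candidate for such a counterpart. Let $F$ be a free
group with a basis $X$. The \emph{simultaneous elementary Nielsen
transformations} are the automorphisms of the following three kinds:
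\begin{itemize}
\item[(N1)] permutations of $X$;
\item[(N2)] the automorphisms $\iota_P$, where $P\subseteq X$, which
invert the elements of $P$ and fix the rest of $X$;
\item[(N3)] the automorphisms $\tau_f$, where $P\subseteq X$ and
$f\colon P\to X\setminus P$, which send $x$ to $xf(x)$ for $x\in P$ and
fix the rest of $X$.
\end{itemize}
For $\a\in\aut F$ put
$$
\|\a\|=\sup\{|\a(x)|_X,\ |\a\inv(x)|_X : x\in X\}.
$$
The automorphisms with $\|\a\|<\infty$ are called \emph{bounded}. They
form a group $B(F)$ which contains (N1)--(N3). Solitar conjectured, for
countably infinite $X$, that
\begin{quote}
the group $B(F)$ is generated by the simultaneous elementary Nielsen
transformations.
\end{quote}
The conjecture appeared in 1973 in a paper by Cohen \cite{Co}, who
settled some special cases, among them that of words of length at most
three. Its analogue for free abelian groups was proved by
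Macedo\'nska-Nosalska \cite{Mac}, and that for relatively free nilpotent
groups by Burns and Pi \cite{BP}. The conjecture itself is listed as an
open problem by Bogopolski and Singhof \cite[Appendix B]{BS}; see
\cite{Ro} for a survey of the area.

The main purpose of this paper is to prove Solitar's conjecture. We do so
in Section 1, for a basis of any cardinality, with a number of factors
polynomial in $\|\a\|$. The estimate does not involve the rank, so it
also says something new in finite rank. In Section 2 we deduce the exact
form that Bergman's theorem takes in $B(F)$ when $X$ is infinite: a
subset has finite width relative to all generating sets if and only if
$\|\cdot\|$ is bounded on it.

The last two sections concern the full automorphism group. Bogopolski and
Singhof \cite[Appendix B]{BS} asked whether it is generated by the
transformations (N1), (N2) and countably many further elements. In
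Section 3 we show that one further element is enough. In Section 4 we show
that the generators proposed in \cite{To1} do not generate $\aut F$ in
countable rank, although their bounded members do generate $B(F)$.

\section{$B(F)$ is generated by simultaneous Nielsen transformations}

In this section $X$ is any nonempty set. An automorphism is
\emph{monomial} if it permutes $X\cup X\inv$. Let $\cN$ be the set of
all products of a monomial automorphism and an automorphism of the form
\begin{equation} \label{twosided}
x\mapsto l(x)\,x\,r(x)\quad (x\in P),\qquad
x\mapsto x\quad (x\in X\setminus P),
\end{equation}
where $P\subseteq X$ and $l(x),r(x)\in(X\setminus P)^{\pm1}\cup\{1\}$.
The right multiplications in \eqref{twosided} are performed by a product
$\tau_f\tau_g\inv$, and the left ones by a conjugate of such a product by
$\iota_P$. So each element of $\cN$ has length at most $8$ relative to
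(N1)--(N3). The set $\cN$ contains $1$ and is closed under inversion and
under multiplication by monomial automorphisms on either side. Since
$\|\a\b\|\le\|\a\|\,\|\b\|$, we have
\begin{equation} \label{easy}
\|\a\|\le 3^k\quad\text{for all }\a\in\cN^k.
\end{equation}

\begin{Th} \label{Main}
Every bounded automorphism $\a$ of $F$ is a product of at most
$4\|\a\|^8$ elements of $\cN$. In particular, Solitar's conjecture is true.
\end{Th}

In finite rank Nielsen's theorem can be derived from Stallings' folding
of graphs \cite{St} by following a spanning tree through the folds; see
\cite{Wa}. We need infinitely many folds, so we make all folds of one
kind at once. Simultaneous folding is familiar from the folding paths of
Outer space \cite{BF}. What has to be shown here is that finitely many
rounds suffice, and that each round can be carried out by finitely many
elements of $\cN$, although the folds in it interfere with one another.

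We do not distinguish between bases of $F$ which differ by inverting some
elements. Call the bases $\b(X)$ and $\b\nu(X)$ \emph{adjacent}, for any
$\b\in\aut F$ and $\nu\in\cN$, and let the \emph{distance} between two
bases be the least length of a chain of adjacent bases joining them. If
$k\ge1$ and the distance between $X$ and $\a(X)$ is at most $k$, then
$\a\in\cN^k$.

Our graphs are directed. They may have loops, multiple edges and vertices
of infinite valency. A path may traverse an edge $e$ backwards, which we
denote by $e\inv$. A \emph{marked graph} is a connected graph $\Gamma$
with a base vertex $*$ and with a label $\lambda(e)\in F$ on each edge,
such that reading labels along closed paths gives an isomorphism
$\pi_1(\Gamma,*)\to F$. If all labels are in $X$, we call $\Gamma$ an
\emph{$X$-graph}. The \emph{radius} of a based graph is the supremum of
the distances of its vertices from $*$. A spanning tree is
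\emph{geodesic} if it preserves these distances; such a tree always exists.

Let $T$ be a spanning tree of a marked graph, and let $\lambda_T(v)$ be
the label of the path in $T$ from $*$ to $v$. For an edge $e$ from $u$ to
$v$ put
$$
b_T(e)=\lambda_T(u)\lambda(e)\lambda_T(v)\inv.
$$
The elements $b_T(e)$, where $e\notin T$, form a basis of $F$, the
\emph{basis of $T$}. For $e\in T$ we have $b_T(e)=1$.

\begin{Lem} \label{Trees}
If $T,T'$ are spanning trees of a marked graph, of finite radii $d,d'$,
then their bases are at distance at most $dd'$.
\end{Lem}

\begin{proof}
For a vertex $v\ne *$ let $p(v)$ be the last edge of the path in $T$ from
$*$ to $v$, traversed towards $v$, and let $h(v)$ be the length of this
path. The other end of $p(v)$ is the \emph{$T$-parent} of $v$. Define
$p'(v)$ and $h'(v)$ in the same way from $T'$.

Let $K$ be a set of vertices which contains $*$ and is closed under
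taking $T'$-parents. Assign to each vertex $v\ne*$ the parent edge $p'(v)$
if $v\in K$, and $p(v)$ otherwise. If we follow parent edges from any
vertex, then $h$ decreases until we enter $K$. After that we stay in $K$,
and $h'$ decreases. So we arrive at $*$, and the parent edges form a
spanning tree $T_K$.

Start with $K=\{*\}$, when $T_K=T$, and add to $K$ the sets
$$
W_{ij}=\{v : h'(v)=i,\ h(v)=j\}\qquad(1\le i\le d',\ 1\le j\le d)
$$
in lexicographic order of the pairs $(i,j)$. At the end $T_K=T'$. It is
enough to show that, when $W=W_{ij}$ is added to the current set $K$, the
trees $R=T_K$ and $R'=T_{K\cup W}$ have adjacent bases.

The $T'$-parents of the vertices of $W$ are in $K$. Since $h$ is constant
on $W$ and $W\cap K=\varnothing$, the path in $R$ from any vertex to $*$
meets $W$ at most once. Let $W_0$ consist of those $w\in W$ with
$p(w)\ne p'(w)$. For $w\in W_0$ the edge $p'(w)$ is not in $R$: it is not
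the parent edge of $w$, and parent edges of vertices of $K$ have both ends
in $K$. Thus $R'$ is obtained from $R$ by removing the edges $p(w)$ and
adding the distinct new edges $p'(w)$, for $w\in W_0$.

Put $g_v=\lambda_{R'}(v)\lambda_R(v)\inv$. If the path in $R$ from $v$ to
$*$ avoids $W_0$, then $g_v=1$. If it passes through $w\in W_0$, then
$$
g_v=g_w=b_R(p'(w)).
$$
For any edge $e$ from $u$ to $v$ we have
\begin{equation} \label{change}
b_{R'}(e)=g_u\,b_R(e)\,g_v\inv.
\end{equation}
In particular $b_{R'}(p(w))=g_w\inv$ for $w\in W_0$, because the path from
the $T$-parent of $w$ to $*$ avoids $W$. So both bases contain the
elements $g_w$, $w\in W_0$, up to inversion. Their other elements
correspond to the edges outside $R\cup R'$, and by \eqref{change} each of
these is multiplied on either side by $1$ or by some $g_w^{\pm1}$. This is
a transformation of the form \eqref{twosided}.
\end{proof}

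Call a path \emph{null} if its label is $1$. In a marked graph, the labels
of the reduced paths between two given vertices run over $F$ without
repetition. Hence any two vertices are joined by exactly one reduced null
path. Let $\delta(\Gamma)$ be the supremum of the lengths of these paths.
Note that $\delta(\Gamma)=0$ if and only if $\Gamma$ has one vertex.

For $\a\in\aut F$ let $\Gamma_\a$ be the wedge at $*$ of circles, one for
each $x\in X$, subdivided and labelled so as to spell the reduced words
$\a(x)$. This is an $X$-graph, and each of its spanning trees has the
basis $\a(X)$. The next lemma is a version of Cooper's bounded
cancellation lemma \cite{Coop}.

\begin{Lem} \label{Null}
If $\|\a\|\le n$, then $\Gamma_\a$ has radius at most $n/2$ and
$\delta(\Gamma_\a)\le n^3+n$.
\end{Lem}

\begin{proof}
The first assertion is clear. Let $p$ be a reduced null path, and choose
paths $q,q'$ of length at most $n/2$ such that $qpq'$ is a loop at $*$.
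The label of this loop has length at most $n$ relative to $X$, and hence
at most $n^2$ relative to $\a(X)$. So the loop is homotopic to a loop $s$
of length at most $n^3$, and $p$ is the reduced form of $q\inv s(q')\inv$.
\end{proof}

Let $\Gamma$ be an $X$-graph. Divide its edges into \emph{classes}, putting
two edges in the same class if they have the same origin and the same
label. Identify the edges in each class, together with their termini, and
denote the resulting graph by $\Gamma^+$. Define $\Gamma^-$ in the same
way with the roles of origins and termini exchanged.

\begin{Lem} \label{Fold}
Let $n\ge2$, and let $\Gamma$ be an $X$-graph of radius at most $n/2$ with
$\delta(\Gamma)\le n^3+n$. Let $\Gamma'$ be $\Gamma^+$ or $\Gamma^-$. Then
\begin{itemize}
\item[(a)] $\Gamma'$ is an $X$-graph of radius at most $n/2$, and
$\delta(\Gamma')\le\delta(\Gamma)$;
\item[(b)] the bases of any geodesic spanning trees of $\Gamma$ and of
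$\Gamma'$ are at distance at most $3n^5$;
\item[(c)] if $\delta(\Gamma)>0$, then
$\delta((\Gamma^+)^-)\le\delta(\Gamma)-2$.
\end{itemize}
\end{Lem}

\begin{proof}
By symmetry we may assume that $\Gamma'=\Gamma^+$. We construct a graph
$\Delta$ from which both $\Gamma$ and $\Gamma^+$ are obtained by
collapsing forests. Its vertices are those of $\Gamma$ and a new vertex
$m_c$ for each class $c$. If the edges of $c$ have origin $u$ and label
$x$, then $\Delta$ has an edge $a_c$ from $u$ to $m_c$ with label $x$.
For each $e\in c$ it also has an edge $\hat e$, with label $1$, from $m_c$
to the terminus of $e$. Let $A$ and $E$ be the spanning subgraphs formed by
the edges $a_c$ and by the edges $\hat e$ respectively.

The subgraph $A$ is a disjoint union of stars, and collapsing them gives
the underlying graph of $\Gamma$. The map $j\colon\Gamma\to\Delta$ which
sends $e\in c$ to $a_c\hat e$ is a homotopy inverse of this collapse and
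preserves labels of paths. Hence $\Delta$ is a marked graph.

A reduced path in $E$ between vertices of $\Gamma$ has the form
$\hat e_1\inv\hat f_1\cdots\hat e_k\inv\hat f_k$, where $e_i$ and $f_i$ are
in the same class. Then $e_1\inv f_1\cdots e_k\inv f_k$ is a reduced null
path in $\Gamma$. It follows that all reduced paths in $E$ have length at
most $\delta(\Gamma)+2$. In particular $E$ is a forest. Collapsing its
components gives $\Gamma^+$, and since the collapsed edges have trivial
labels, $\Gamma^+$ is an $X$-graph.

The quotient map $\Gamma\to\Gamma^+$ is surjective and preserves labels.
It does not increase the radius. It sends the reduced null path from $u$
to $v$ to a path whose reduced form is the reduced null path between the
images of $u$ and $v$. This proves (a).

A reduced null path of positive length in $\Gamma$ contains two
consecutive edges whose labels cancel. These edges have the same label,
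and either the same origin or the same terminus. In both cases they have
the same image in $(\Gamma^+)^-$, so the image of the path can be
shortened by two. This proves (c).

For (b), let $T$ and $T^+$ be geodesic spanning trees of $\Gamma$ and
$\Gamma^+$. They give the spanning trees
$$
T_1=A\cup\{\hat e : e\in T\},\qquad T_2=E\cup\{a_c : c\in T^+\}
$$
of $\Delta$. The basis of $T_1$ is that of $T$, because $j$ preserves
labels and maps $T$ into $T_1$. The basis of $T_2$ is that of $T^+$,
because the labels on $E$ are trivial. The radius of $T_1$ is at most
$n+1$. A reduced path in $T_2$ starting at $*$ uses at most $n/2$ edges
$a_c$ and passes through at most $n/2+1$ components of $E$. So the radius
of $T_2$ is at most
$$
(n/2+1)(\delta(\Gamma)+3)\le 2n^4.
$$
By Lemma \ref{Trees} the two bases are at distance at most
$(n+1)\cdot 2n^4\le 3n^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
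Let $n=\|\a\|$. If $n=1$, then $\a$ is monomial, so assume that $n\ge2$.
Starting with $\Gamma_\a$, apply the operations $+$ and $-$ alternately.
By Lemma \ref{Null} and Lemma \ref{Fold}(a), all graphs so obtained
satisfy the hypotheses of Lemma \ref{Fold}. By Lemma \ref{Fold}(c), after
$n^3+n$ operations (an even number) we have an $X$-graph with
$\delta=0$. It has one vertex, and the labels of its edges form a basis
of $F$ contained in $X$, that is, $X$ itself. Choose a geodesic spanning
tree in each of the graphs. Lemma \ref{Fold}(b) shows that the distance
between $\a(X)$ and $X$ is at most
$$
(n^3+n)\cdot 3n^5\le 4n^8. \qedhere
$$
\end{proof}

\begin{Rem}
We do not claim that the exponent $8$ is optimal. One might expect from
\eqref{easy} that $O(\log\|\a\|)$ factors suffice, but the true order of
growth is at least linear. This follows by Alibegovi\'c's method of
counting powers \cite{Al}. If $\nu\in\cN$, then $\delta(\Gamma_\nu)\le30$
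by Lemma \ref{Null}. So whenever a product $uv$ is reduced as written, at
most $15$ pairs of letters cancel in $\nu(u)\nu(v)$. Hence if a reduced
word $w$ contains the $k$th power of a nontrivial cyclically reduced word,
where $k>30$, then $\nu(w)$ contains a $(k-30)$th power of such a word. It
follows that at least $(n-2)/30$ elements of $\cN$ are needed to take
$xy^{n-1}$ to $x$, for distinct $x,y\in X$.
\end{Rem}

\section{Widths in $B(F)$ relative to arbitrary generating sets}

From now on $X$ is infinite, of cardinality $\vk$, and $S$ stands for
$\sym X$, regarded as a subgroup of $\aut F$. A \emph{moiety} of $X$ is a
subset which has cardinality $\vk$ and whose complement does too. We use
Bergman's theorem in the following form \cite[Theorems 5, 6 and
Lemma 10]{Berg}: a function $L$ from $S$ to the natural numbers which
satisfies $L(s\inv)=L(s)$ and $L(st)\le L(s)+L(t)$ is bounded.

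\begin{Th} \label{Widths}
The group $B(F)$ is generated by $S$ and two more elements. For every
generating set $\Sigma$ of $B(F)$ there is a constant $c$ such that
$$
|\a|_\Sigma\le c\|\a\|^8\quad\text{for all }\a\in B(F).
$$
A subset of $B(F)$ has finite width relative to every generating set if
and only if $\|\cdot\|$ is bounded on it.
\end{Th}

\begin{proof}
Call a map $f\colon P\to X\setminus P$ \emph{standard} if its image, each
of its nonempty fibres, and the set $X\setminus(P\cup f(P))$ all have
cardinality $\vk$. The automorphisms $\tau_f$ with $f$ standard are
conjugate under $S$; let $\tau$ be one of them. Let $\iota$ be the
inversion of some moiety.

Suppose that $f\colon P\to X\setminus P$ is such that
$X\setminus(P\cup f(P))$ has cardinality $\vk$. Divide the latter set into
three parts $Q_1,Q_2,Q_3$ of cardinality $\vk$, and choose a surjection
$g\colon Q_1\to f(P)\cup Q_2$ with fibres of cardinality $\vk$. Both $g$
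and $f\cup g$ are standard, and
$$
\tau_f=\tau_{f\cup g}\tau_g\inv.
$$
Our supposition holds if $|P|<\vk$. If $|P|=\vk$, it holds for the
restrictions of $f$ to two complementary moieties of $P$. Hence every
transformation (N3) is a product of four $S$-conjugates of $\tau^{\pm1}$.
Every subset of $X$ is the symmetric difference of two moieties, so every
transformation (N2) is a product of two $S$-conjugates of $\iota$.

By Theorem \ref{Main} the set $S\cup\{\tau,\iota\}$ generates $B(F)$, and
we have seen that $\cN$ has finite width relative to it. If $\Sigma$ is
any generating set, then $|\cdot|_\Sigma$ is bounded on $S$ by Bergman's
theorem. So $\wid(\cN,\Sigma)$ is finite, and we may take
$c=4\wid(\cN,\Sigma)$. The last assertion follows from this and from
\eqref{easy}.
\end{proof}

\section{$\aut F$ as a product of three symmetric groups}

The next theorem reduces the generation of the full automorphism group to
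the symmetric group, as Theorem \ref{Widths} does for $B(F)$.

\begin{Th} \label{Three}
There is an automorphism $\theta$ of $F$ such that
$$
\aut F=S\cdot\theta S\theta\inv\cdot S.
$$
\end{Th}

We shall show that any two bases of $F$ are in one and the same position
relative to some third basis. The third basis is built by repeatedly
extending a basis of a free factor, an idea which in countable rank goes
back to Bryant and Evans \cite{BE}. We use a standard consequence of the
Kurosh subgroup theorem: a free factor of $F$ is a free factor of every
subgroup of $F$ containing it.

Let $U$ and $Z$ be bases of the same free group. A \emph{block system} for
$(U,Z)$ consists of a partially ordered set $I$, in which every element has
finitely many predecessors, and partitions of $U$ and $Z$ into nonempty
finite tuples $U_i$ and $Z_i$ $(i\in I)$, such that
$$
\str{U_J}=\str{Z_J}
$$
for each finite lower (that is, downward closed) set $J\subseteq I$. Here
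$U_J$ and $Z_J$ denote the unions of the corresponding blocks. It is enough
to check this condition for the sets $J=\{j:j\le i\}$, and it implies that
$|U_i|=|Z_i|$.

A \emph{type over} a finite lower set $J$ is a $k$-tuple, for some $k\ge1$,
of reduced words in $U_J$ and new variables $t_1,\dots,t_k$ which together
with $U_J$ forms a basis of the free group on
$U_J\cup\{t_1,\dots,t_k\}$. Each index $i$ has a type over
$J=\{j:j<i\}$, obtained by expressing $Z_i$ in terms of $U_J\cup U_i$ and
replacing the tuple $U_i$ with $(t_1,\dots,t_k)$. We call a pair $(U,Z)$ of
bases of $F$ \emph{rich} if it has a block system in which, for every finite
lower set $J$ and every type over $J$, there are $\vk$ indices having this
type and having $J$ as their set of predecessors.

\begin{Lem} \label{Unique}
If $(U,Z)$ and $(U',Z')$ are rich, then some automorphism of $F$ takes $U$
onto $U'$ and $Z$ onto $Z'$.
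\end{Lem}

\begin{proof}
Let $I$ and $I'$ be the index sets. The \emph{height} of an index is the
greatest length of a chain of its predecessors. By induction on height we
construct an order isomorphism $i\mapsto i'$ from $I$ to $I'$ which
preserves types when each tuple $U_i$ is identified with $U'_{i'}$. Suppose
that this has been done for the indices of height less than $h$. The
indices of height $h$ fall into classes according to their set of
predecessors and their type. The map already constructed matches these
classes in $I$ with those in $I'$. Every class has cardinality $\vk$, so
the map extends to height $h$. The automorphism which takes each $U_i$ to
$U'_{i'}$ takes each $Z_i$ to $Z'_{i'}$.
\end{proof}

\begin{Lem} \label{Exist}
For every basis $Y$ of $F$ there is a basis $Z$ such that both $(X,Z)$ and
$(Y,Z)$ are rich.
\end{Lem}

\begin{proof}
We construct $Z$ and the two block systems in $\vk$ steps, adding finitely
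many elements at each step. Before step $\xi<\vk$ we shall have a basis
$Z^\xi$ of a free factor of $F$. For each of the two sides $U=X$ and $U=Y$
we shall also have a subset $U^\xi$ of $U$, a cofinite subset $Z_U^\xi$ of
$Z^\xi$ with $\str{U^\xi}=\str{Z_U^\xi}$, and a block system for
$(U^\xi,Z_U^\xi)$. All these sets have cardinality less than $\vk$, and at
the start they are empty. At even steps we work on the side $X$, and at
odd steps on the side $Y$. At limit stages we take unions. Then
$Z^\xi=Z_X^\xi=Z_Y^\xi$, and the requirements are preserved.

A \emph{task} for a side consists of a finite set of indices and a type
over it. Since all indices can be named in advance, there are $\vk$
possible tasks. We assign a task and an element of $F$ to each step, so
that every task occurs $\vk$ times on each side and every element of $F$
occurs. Step $\xi$, on the side $U$, has two parts.

First choose a nonempty finite tuple $U_i$ in $U\setminus U^\xi$ such that
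$L=\str{U^\xi\cup U_i}$ contains the finite set
$R=Z^\xi\setminus Z_U^\xi$ and the assigned element of $F$. The subgroup
$\str{Z^\xi}$ is a free factor of $L$, so $Z^\xi$ extends to a basis
$Z^\xi\sqcup R'$ of $L$. Put $Z_i=R\cup R'$, in any order. Passing to the
quotient of $L$ by the normal closure of $\str{U^\xi}=\str{Z_U^\xi}$, we
see that $|Z_i|=|U_i|$. There is a finite lower set $J$ with
$$
Z_i\subseteq\str{U_J\cup U_i}\quad\text{and}\quad
U_i\subseteq\str{Z_J\cup Z_i}.
$$
Add the new index $i$ to the block system, with $J$ as its set of
predecessors.

Secondly, suppose that the assigned task consists of a finite lower set of
the present system and a type over it. Take the required number of unused
elements of $U$ as a new block, and substitute them in the type to obtain
the corresponding block of $Z$. Give the new index the predecessors
prescribed by the task. If the task is not of this form, do nothing.

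After this step the part of $Z$ constructed so far is a basis of the
subgroup generated by the elements of $U$ used so far, so the requirements
still hold. At the end $Z$ is a basis of $F$, and hence all elements of $X$
and $Y$ have been used. A new index is never placed below an old one. So a
task that is carried out once is carried out at all its later occurrences,
and both pairs are rich.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Three}]
By Lemma \ref{Exist} there is $\theta\in\aut F$ such that $(X,\theta(X))$
is rich. Given $\a\in\aut F$, apply Lemma \ref{Exist} to $Y=\a(X)$ to
obtain a basis $Z$. By Lemma \ref{Unique} there are automorphisms $s$ and
$\b$, both taking $\theta(X)$ onto $Z$, with $s(X)=X$ and $\b(X)=\a(X)$.
Then
$$
\a=s\cdot(s\inv\b)\cdot(\b\inv\a),
$$
where the outer factors permute $X$ and the middle one permutes $\theta(X)$.
\end{proof}

\section{The variety of all groups is not a BMN-variety}

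Divide $X$ into three moieties $X_1,X_2,X_3$. Let $H_1$ be the group of
automorphisms which fix $X_2$ pointwise and preserve $\str{X_1\cup X_3}$,
and let $H_2$ be the group of those which fix $X_1$ pointwise and preserve
$\str{X_2\cup X_3}$. A variety is called a \emph{BMN-variety} in
\cite{To1} if the automorphism group of each of its free algebras of
infinite rank is generated by the two subgroups so defined. Sets and vector
spaces have this property \cite{MN,MacPh}.

\begin{Th} \label{BMN}
The group $B(F)$ is generated by its intersections with $H_1$ and $H_2$.
If $X$ is countable, then $\aut F$ is not generated by $H_1$ and $H_2$.
\end{Th}

By a \emph{free splitting} of a free group we mean a minimal action on a
simplicial tree, without inversions, with trivial edge stabilizers and with
no global fixed point. A subgroup is \emph{elliptic} if it fixes a vertex.
For a free group $C$ of finite rank, let $d_C$ be the distance in the
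\emph{free splitting graph} of $C$. This is the connected graph whose
vertices are the free splittings of $C$, up to equivariant homeomorphism,
two being adjacent if one is obtained from the other by collapsing an
invariant set of edges. If $T$ is a free splitting of $F$ and $C\le F$ is
finitely generated and not elliptic, then the minimal $C$-invariant subtree
$T|C$ is a free splitting of $C$. A collapse $T\to T'$ induces a collapse
$T|C\to T'|C$, provided that $C$ is not elliptic in $T'$.

Handel and Mosher \cite[Theorem 1.1]{HM} proved that an automorphism of $C$
acts loxodromically on the free splitting graph if it has an attracting
lamination which is carried by no proper free factor. This applies to the
automorphism induced by a pseudo-Anosov homeomorphism of a surface with
boundary \cite[Part I, Proposition 2.15]{HM2}. Taking a torus with two
boundary components and a base point on the boundary, we obtain
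\begin{quote}
an automorphism $\f$ of the free group on $w,a,b$ which fixes $w$ and has
unbounded orbits on the free splitting graph.
\end{quote}

\begin{proof}[Proof of Theorem \ref{BMN}]
The group $S$ is generated by $\sym{X_1\cup X_3}$ and $\sym{X_2\cup X_3}$
\cite[Lemma 2.3]{MN}. The automorphisms $\tau$ and $\iota$ in the proof of
Theorem \ref{Widths} can be chosen in $H_1$. This gives the first
assertion.

Now let $X=\{x_1,x_2,\dots\}$, with $x_1\in X_1$ and $x_2\in X_2$. For
$m\ge1$ put
$$
A_m=\str{x_1,\dots,x_{2m}},\qquad w_m=x_1^2\cdots x_{2m}^2,\qquad
C_m=\str{w_m,x_{2m+1},x_{2m+2}}.
$$
The Whitehead graph of $w_m$ is a cycle, so $w_m$ lies in no proper free
factor of $A_m$ by Whitehead's cut vertex lemma \cite{Wh}. Identify $C_m$
with the free group on $w,a,b$. Since $A_{m+1}$ is the free product of
$A_m$ and $C_m$ amalgamated over $\str{w_m}$, there is an automorphism
$\f_m$ of $F$ which acts on $C_m$ as $\f$ and fixes all $x_i$ with
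$i\ne2m+1,2m+2$. It preserves every $A_j$ and is trivial on $A_m$.

Let $T_0$ be the Bass--Serre tree of the path of groups
$\str{X_1}*\str{X_3}*\str{X_2}$. None of the subgroups $A_m$ is elliptic in
$T_0$. We shall use the following observation.
\begin{quote}
$(*)$ If $A_m$ is not elliptic in a free splitting $T$ of $F$, and
$\gamma\in\aut F$ preserves $A_m$, then $\gamma(C_m)$ is not elliptic in $T$.
\end{quote}
Indeed, the stabilizer in $A_m$ of any vertex of $T$ is a proper free
factor of $A_m$, so it does not contain $\gamma(w_m)$.

Put $\gamma_0=1$ and $\gamma_m=\gamma_{m-1}\f_m^{k_m}$, where $k_m$ is
chosen so that
\begin{equation} \label{far}
d_{C_m}\bigl((\gamma_{m-1}\inv T_0)|C_m,\ \f^{k_m}(T_0|C_m)\bigr)>m.
\end{equation}
This is possible by $(*)$ and the choice of $\f$. On each $A_j$ the
sequence $(\gamma_m)$ is eventually equal to a fixed automorphism of $A_j$,
so its limit $\gamma$ is an automorphism of $F$. On $C_m$ it agrees with
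$\gamma_m$. Put $D_m=\gamma(C_m)=\gamma_{m-1}(C_m)$. Applying
$\gamma_{m-1}$ to \eqref{far}, we get
\begin{equation} \label{far2}
d_{D_m}\bigl(T_0|D_m,\ (\gamma T_0)|D_m\bigr)>m\quad\text{for all }m.
\end{equation}

Suppose that $\gamma$ is a product of $k$ elements of $H_1\cup H_2$. The
group $H_1$ fixes the splitting $\str{X_1\cup X_3}*\str{X_2}$, the group
$H_2$ fixes $\str{X_1}*\str{X_2\cup X_3}$, and both splittings are
collapses of $T_0$. Hence $T_0$ is joined to $\gamma T_0$ by a chain of
$2k$ collapses and inverses of collapses. In each splitting of the chain
some element of $F$ fixes no vertex. So for large $m$ the subgroup $A_m$ is
elliptic in none of them, and by $(*)$ the same is true of $D_m$.
Restricting the chain to $D_m$, we see that the distance in \eqref{far2} is
at most $2k$ for all large $m$, a contradiction.
\end{proof}

\begin{Rem}
The boundedness assumption in Solitar's conjecture cannot be removed by
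allowing longer multipliers. Suppose that in (N3) we let $f(x)$ be an
arbitrary element of $\str{X\setminus P}$. Dividing $P$ into two moieties
if necessary, we can write $\tau_f$ as a product of two $S$-conjugates of
elements of $H_1$. So in countable rank even these transformations,
together with (N1) and (N2), generate a proper subgroup of $\aut F$.
\end{Rem}

\end{document}
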